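\documentclass[11pt, reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\usepackage{tikz-cd}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{question}{Question}
\newtheorem{example}[theorem]{Example}

\newcommand\PP{\mathbb{P}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\FF{\mathbb{F}}
\newcommand\GG{\mathbb{G}}
\newcommand\KK{\mathbb{K}}
\newcommand\Kb{\overline{K}}
\newcommand\Ks{K^{s}}
\renewcommand\O{\mathcal{O}}
\newcommand\inv{^{-1}}
\newcommand\Fr{\mathrm{Fr}}
\newcommand\PGL{\mathrm{PGL}}
\newcommand\aut{\mathrm{Aut}}
\newcommand\gal{\mathrm{Gal}}
\newcommand\gen{\mathrm{genus}}

\begin{document}

\title{Arithmetic Dynamical Mordell--Lang in Positive Characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

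\maketitle

\section{Introduction}

A basic problem in arithmetic dynamics is to determine when an orbit visits a set of arithmetic interest.
The sets considered in this paper are images of the rational points of a cover.
Let $X$ be a smooth, projective, geometrically integral curve over a finitely generated field $K$, and let $f : X \to X$ be an endomorphism of degree at least two.
Given a point $a \in X(K)$ and a finite morphism $u : Y \to X$, the \textbf{return set} is
\[
    S_f(u,a) := \{n \geq 0 : f^n(a) \in u(Y(K))\}.
\]
For example, if $X = Y = \PP^1$ and $u = x^2$, then $S_f(u,a)$ records the squares in the orbit of $a$.
The arithmetic dynamical Mordell--Lang conjecture of Cahn, Jones, and Spear \cite{CJS} says that for $X = \PP^1$ in characteristic zero, $S_f(u,a)$ is a finite union of arithmetic progressions (singletons count as progressions).
It was proved by Hyde and Zieve \cite[Ch.~5]{thesis}, and by Pakovich \cite{Pak20} for rational functions over number fields.
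The proofs rest on Faltings's theorem and on the theory of tamely ramified covers.
In characteristic $p$ a curve of large genus can have infinitely many points, and covers can be wild or inseparable.

\begin{question}
    What are the return sets when $K$ has characteristic $p$, and for which $f$ are they always finite unions of arithmetic progressions?
\end{question}

We answer both parts.
A \textbf{$p$-progression} is a set of non-negative integers of the form $\{\alpha p^{es} + \beta : s \geq 0\}$, where $\alpha > 0$ and $\beta$ are rational and $e \geq 1$ is an integer.
For a power $q > 1$ of $p$, put $\wp_q(x) := x^q - x$.
We call $f$ an \textbf{Artin--Schreier quotient} if there are $m, N \geq 1$, a power $q$ of $p$, and a non-constant map $\pi$ over $\Kb$ for which the following diagram commutes. (Exponents on maps denote iterates.)
\[
    \begin{tikzcd}
    \PP^1 \arrow[d, "\pi"'] & \PP^1 \arrow[l, "\wp_q^N"'] \arrow[d, "\pi"] \\
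    X & X \arrow[l, "f^m"]
    \end{tikzcd}
\]
This forces $X$ to have genus zero, and $f$ to be separable of degree a power of $p$.

\begin{theorem}
\label{thm: main intro}
    Let $K$ be an infinite finitely generated field of characteristic $p$, and let $X$ and $f$ be as above.
    \begin{enumerate}
        \item Every return set $S_f(u,a)$ is a finite union of arithmetic progressions and $p$-progressions.
        \item If $f$ is not an Artin--Schreier quotient, then every return set is a finite union of arithmetic progressions.
        \item If $f$ is an Artin--Schreier quotient, then over a finite extension of $K$ some return set is infinite of density zero, and so is not a finite union of arithmetic progressions.
    \end{enumerate}
\end{theorem}

Parts (1) and (2) are Theorem \ref{thm: main}, and part (3) is Proposition \ref{prop: converse}.
There is no restriction on $p$, on the transcendence degree of $K$, or on the ramification or separability of $f$ and $u$.
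The characteristic zero statement already fails for squares.

\begin{example}
\label{ex: squares}
    Let $p$ be odd, let $K = \FF_p(t)$, and put
    \[
        \mu(x) := \frac{(t+1)(x+t-1)}{(t-1)(x+t+1)}, \qquad f := \mu\wp_p\mu\inv, \qquad a := \mu(t).
    \]
    Then for $n \geq 1$, \emph{$f^n(a)$ is a square in $K$ if and only if $n$ is a power of $p$.}
    Indeed, $b := \wp_p^n(t) + t$ is monic of degree $p^n$, and $f^n(a)$ is a square exactly when $b^2 - (t^2-1)c^2 = 1$ for some $c \in \FF_p[t]$.
    With $\omega := t + \sqrt{t^2-1}$ we have $\FF_p[t, \sqrt{t^2-1}] = \FF_p[\omega, \omega\inv]$, so the solutions of this Pell equation are given by $b = \pm(\omega^m + \omega^{-m})/2$.
    The only monic one of degree $p^n$ is $t^{p^n}$.
    Finally, $b = t^{p^n}$ is equivalent to $(T-1)^n = T^n - 1$ in $\FF_p[T]$, which holds exactly when $n$ is a power of $p$.
\end{example}

The proof of Theorem \ref{thm: main intro} follows the fiber products of $u$ with the iterates of $f$.
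When their genera are unbounded, their rational points lie in finitely many Frobenius orbits, and this is the source of the $p$-progressions.
When their genera are bounded, the main tool is the following result, proved as Theorem \ref{thm: periodic}.

\begin{theorem}
\label{thm: periodic intro}
    Let $u : C \to X$ be a separable cover.
    Suppose the normalized fiber products of $u$ with the maps $f^n$ are smooth over $K$, geometrically integral, and of bounded genus.
    Then two of them are isomorphic over $K$ as covers of $X$.
\end{theorem}

Smoothness is needed, so this is not a purely geometric statement.
For instance, the pullbacks of $y^p - y = x$ under the iterates of $x^p + tx$ all have geometric genus zero, and no two of them are isomorphic as covers.

\subsection{Related work}

Our starting point is the method used in characteristic zero.
The idea of treating the orbit as a supply of points on iterated fiber products is in \cite{CJS}.
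The strategy of showing that these covers repeat is that of Hyde and Zieve \cite[Ch.~5]{thesis}.
The principle that low-genus fiber products with maps of large degree force a Galois closure of genus at most one is due to Pakovich \cite{Pak18} and to Hyde and Zieve; see \cite[Thm.~1.2]{Hyde26} for a quantitative form.
We prove a version of this principle that tolerates wild ramification, and apply it to many pullbacks at once.

In characteristic $p$, superelliptic curves attached to iterates have been used under non-isotriviality hypotheses by Hindes \cite{Hindes}, by Carney, Hindes, and Tucker \cite{CHT}, and by Ferraguti, Ingram, and Pagano \cite{FIP}.
We know of no earlier description of the sets $S_f(u,a)$ in this setting.
For the usual dynamical Mordell--Lang problem, in which $u$ is a closed immersion, sets built from powers of $p$ appear in the conjecture of Ghioca and Scanlon \cite{Ghioca}.
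Playing an endomorphism against Frobenius, as in Example \ref{ex: squares}, is a known source of such sets.
Gao and Yang \cite{GY} collect these examples and discuss the analogs of both parts of our question.
Our treatment of the unit equation in Proposition \ref{prop: frobenius orbits} is in the spirit of Voloch \cite{Vol98}.

\section{Foundations and rational points}

Throughout, $K$ is an infinite finitely generated field of characteristic $p$.
We write $\Ks \subseteq \Kb$ for its separable and algebraic closures, $k \subseteq \Kb$ for the algebraic closure of $\FF_p$, and $\Gamma := \aut(\Kb/k)$.
The elements of $\Kb$ with finite $\Gamma$-orbit are those of $k$.
We have $\bigcap_n (\Ks)^{p^n} = k$, because a $p^n$th root in $\Ks$ of $\alpha \in \Ks$ lies in the finitely generated field $K(\alpha)$.

A \textbf{curve} is a regular, projective, integral scheme of dimension one over a field, and a \textbf{cover} is a finite morphism of curves.
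The letter $X$ always denotes a smooth, geometrically integral curve, and $f$ an endomorphism of $X$ of degree $d \geq 2$.
A point is \textbf{wandering} if its orbit is infinite.
By Fakhruddin \cite[Thm.~5.1]{Fak}, $f$ has infinitely many periodic points in $X(\Kb)$.

\subsection{Iterated fiber products}

In this subsection the ground field may be arbitrary.
Fix a wandering point $a \in X(K)$ and write $S(u) := S_f(u,a)$.
We write $S \approx S'$ if the sets $S$ and $S'$ differ in finitely many elements.

A cover $u : C \to X$ is \textbf{stable} if $K(C) \otimes_{K(X), f^n} K(X)$ is a field for every $n$.
In this case we let $u_n : C_n \to X$ be the normalization of the pullback of $u$ by $f^n$, so that $\deg u_n = \deg u$.
If $u$ is stable, then so is each $u_n$, and so is each cover of $X$ through which $u$ factors.

\begin{lemma}
\label{lemma: reduction}
    If $u$ is stable, then $S(u) \approx n + S(u_n)$ for all $n$.
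    For any finite morphism $u : Y \to X$, the set $S(u)$ is, up to a finite set, a finite union of translates of sets $S(u')$.
    Here each $u' : C' \to X$ is a stable cover and $C'$ dominates a component of $Y$.
    If $u$ is a cover, then $\deg u' \leq \deg u$, and if $u$ is purely inseparable, then so is $u'$.
\end{lemma}

\begin{proof}
    Passing to the normalizations of the one-dimensional reduced components changes the set of $K$-points by a finite set.
    Since $a$ is wandering, it changes the return set by a finite set.
    So we may assume $u$ is a cover.
    Now $n + m \in S(u)$ if and only if $f^m(a)$ lifts to a $K$-point of the pullback of $u$ by $f^n$, which gives the first claim.
    If $u$ is not stable, then for some $n$ every reduced component of this pullback has smaller degree than $u$, and we conclude by induction.
\end{proof}

\begin{lemma}
\label{lemma: lifting}
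    Let $u : C \to X$ be a stable cover with $C$ smooth and geometrically integral, and suppose $u \cong u_r$ for some $r \geq 1$.
    Let $G$ be the composite $C \cong C_r \to C$, so that $uG = f^r u$.
    For any $\Sigma \subseteq C(K)$, the set $\{n : f^n(a) \in u(\Sigma)\}$ is, up to a finite set, a finite union of sets
    \[
        b + r\{i \geq 0 : G^i(A) \in \Sigma\}
    \]
    with $b \geq 0$ and $A \in C(K)$ wandering for $G$.
\end{lemma}

\begin{proof}
    The map $(G,u)$ is birational from $C$ onto the fiber product of $u$ and $f^r$.
    Hence for all but finitely many $P \in X(K)$, the map $G$ is a bijection from the $K$-points over $P$ to the $K$-points over $f^r(P)$.
    Choose $b_0$ such that $f^n(a)$ is none of the exceptions for $n \geq b_0$.
    Let $b$ range over $b_0, \ldots, b_0 + r - 1$ and let $A$ range over the $K$-points above $f^b(a)$.
\end{proof}

\subsection{Genus bounds}

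We use the following two facts about function fields over $\Kb$.

\begin{lemma}
\label{lemma: genus}\leavevmode
    \begin{enumerate}
        \item A function field generated by at most $r$ subfields, each of index at most $\ell$ and genus at most $g$, has genus bounded in terms of $r$, $\ell$, and $g$.
        \item If $E'/E$ has separable degree $s$, then $\gen(E') - 1 \geq s(\gen(E) - 1)$.
    \end{enumerate}
\end{lemma}

\begin{proof}
    Part (1) follows by induction from Castelnuovo's inequality \cite[Thm.~3.11.3]{Stich}.
    Part (2) follows from Riemann--Hurwitz, since purely inseparable extensions preserve the genus.
\end{proof}

\subsection{Curves that change genus}

Fix a normal projective variety $B$ over $\FF_p$ with function field $K$.
A \textbf{place} $v$ of $K$ is a prime divisor of $B$, with absolute value $|\cdot|_v$.
Spaces of sections of coherent sheaves on $B$ are finite, so we have the following form of Northcott's theorem.
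\begin{itemize}
    \item[(N)] If $T_v \geq 1$ for all $v$ and $T_v = 1$ for almost all $v$, then only finitely many $\alpha \in K$ satisfy $|\alpha|_v \leq T_v$ for all $v$.
\end{itemize}
For global fields the next result is due to Samuel, Voloch, and Jeong \cite{Samuel, Vol91, Jeong}.
We include a proof for finitely generated fields.

\begin{theorem}
\label{thm: smooth}
    A curve $C$ over $K$ with infinitely many $K$-points is smooth and geometrically integral.
\end{theorem}

\begin{proof}
    A smooth connected curve with a rational point is geometrically integral, so it suffices to prove smoothness.
    Suppose $C$ is not smooth at a closed point $P$.
    Since $C$ is regular, the residue field of $P$ is inseparable over $K$.
    Choose a non-constant $z \in K(C)$ whose only pole is $P$.
    We show that the values $z(Q)$ for $Q \in C(K)$ are bounded as in (N), which gives a contradiction.

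    Spread $C$ out to a regular scheme $\mathcal{C}$, projective and flat over a dense open set $U \subseteq B$.
    After shrinking $U$, the function $z$ is regular off the closure of $P$, and $\mathcal{C} \to U$ is not smooth at any point of that closure.
    If the place $v$ meets $U$, then $Q$ extends to a section over the local ring at $v$.
    This section lies in the smooth locus because $\mathcal{C}$ is regular \cite[\S3.1, Prop.~2]{BLR}.
    Hence $|z(Q)|_v \leq 1$.

    Now let $v$ be one of the finitely many remaining places, and suppose $|z(Q_i)|_v \to \infty$.
    Choose $y \in \O_{C,P}$ with $y(P)$ inseparable over $K$, and let $m \in K[T]$ be the minimal polynomial of $y(P)$.
    The function $m(y)$ vanishes at $P$, the only point over $z = \infty$.
    So the non-leading coefficients of its characteristic polynomial over $K(z)$ vanish at $z = \infty$.
    Thus $|m(y(Q_i))|_v \to 0$, and a subsequence of $y(Q_i)$ converges to a root of $m$ in the completion $K_v$.
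    This is impossible, since $K_v/K$ is separable by excellence.
\end{proof}

\begin{corollary}
\label{cor: smooth}
    If $a$ is wandering, $u$ is stable, and $S(u)$ is infinite, then every $C_n$ has infinitely many $K$-points and is smooth and geometrically integral.
\end{corollary}

\begin{proof}
    Combine Lemma \ref{lemma: reduction} and Theorem \ref{thm: smooth}.
\end{proof}

\subsection{Constant curves}

A curve, map, or point over $\Kb$ is \textbf{constant} if it is defined over $k$.
A constant curve $Z$ has a model over some $\FF_q$, and so has a $q$-power Frobenius endomorphism $\Fr$.
A \textbf{Frobenius orbit} is a set $\{\Fr^j(R) : j \geq 0\}$ with $R \in Z(\Kb)$.
A finite union of Frobenius orbits remains one when $q$ is replaced by a power, and so does its image under a constant map.

We quote two results from Samuel \cite{Samuel}, valid over any algebraically closed field $k_1$.
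The \emph{Grauert--Samuel theorem} says that a smooth curve of genus at least two with infinitely many points over a one-variable function field over $k_1$ is geometrically isomorphic to a curve over $k_1$.
The \emph{de Franchis theorem} says that there are only finitely many separable covers from a given curve over $k_1$ to a given curve over $k_1$ of genus at least two.

\begin{theorem}
\label{thm: samuel}\leavevmode
    \begin{enumerate}
        \item A cover between constant curves of genus at least two is constant.
        \item If $C$ is a smooth curve over $K$ of genus at least two with $C(K)$ infinite, then $C$ is isomorphic over $\Ks$ to a constant curve, and $C(K)$ is a finite union of Frobenius orbits.
    \end{enumerate}
\end{theorem}

\begin{proof}
    (1) After factoring out a Frobenius map, the cover is separable.
    It then has finite $\Gamma$-orbit by de Franchis.

    (2) Let $t_1, \ldots, t_m$ be a separating transcendence basis of $K$, and let $k_i$ be the algebraic closure of $\FF_p(t_j : j \neq i)$.
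    By Grauert--Samuel the moduli point of $C$ is rational over $\bigcap_i k_i = k$, so $C_{\Kb}$ is constant.
    The scheme of isomorphisms between two curves of genus at least two is unramified.
    So there is a finite Galois extension $K'/K$, with constant field $\FF_q$, and a curve $Z$ over $\FF_q$ such that $C_{K'} = Z_{K'}$.

    A non-constant point of $Z(K')$ is an embedding $\FF_q(Z) \to K'$.
    If its image is not contained in $K'^p$, then some $\partial/\partial t_i$ is nonzero on the image.
    In that case the point is a separable cover from the curve over $k_i$ with function field $K'k_i$, so there are finitely many such points.
    The same holds for the finitely many Frobenius twists of $Z$.
    By extracting $p$th roots we see that $Z(K')$ is a finite union of Frobenius orbits.

    By (1), $\gal(K'/K)$ preserves the subfield $\FF_q(Z)$ of $K'(C)$, so it commutes with $\Fr$.
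    As $\Fr$ is injective on points, each Frobenius orbit in $Z(K')$ is either contained in $C(K)$ or disjoint from it.
\end{proof}

\section{Periodic covers}

In this section we show that stable covers repeat when their pullbacks are smooth of bounded genus.
The hardest case leads to a question about additive polynomials, which we treat first.

\subsection{Additive polynomials}

Write $\tau(x) := x^p$, so that additive polynomials over $K$ form the twisted polynomial ring $K\{\tau\}$.
The \textbf{adjoint} of $\psi = \sum_i b_i\tau^i$ is the additive map
\[
    \psi^\dagger(c) := \sum_i (b_i c)^{1/p^i}
\]
on $\Kb$.
We have $(\phi\psi)^\dagger = \psi^\dagger\phi^\dagger$ and
\begin{equation}
\label{eqn: adjoint}
    c\,\psi(y) \equiv \psi^\dagger(c)\,y \pmod{\wp_p(\Kb[y])}.
\end{equation}
Note also that $cy \in \wp_p(\Kb(y))$ only if $c = 0$.

\begin{lemma}
\label{lemma: adjoint coefficients}
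    Let $\psi = \sum_{i=0}^s b_i\tau^i \in K\{\tau\}$ with $b_s \neq 0$, and put $K_1 := K^{1/p}$.
    If $\psi^\dagger(c) \in K$ for infinitely many $c \in K$, then $b_i/b_s \in K_1^{p^i}$ for all $i$.
\end{lemma}

\begin{proof}
    The equation $z^{p^s} = \sum_i (b_i c)^{p^{s-i}}$ defines a smooth algebraic subgroup $U$ of the $(c,z)$-plane, and $U(K)$ is infinite.
    Over $\Kb$ there is an isomorphism $\GG_a \to U$ given by
    \[
        c = w^{p^s}, \qquad z = \sum_i b_i^{1/p^i} w^{p^{s-i}}.
    \]
    By Theorem \ref{thm: smooth} the regular completion of $U$ is smooth, so it is $\PP^1_K$.
    Translation by a nonzero point of $U(K)$ is an element of $\PGL_2(K)$ whose only fixed point is the point at infinity of $U$.
    That point is therefore rational over $K_1$.
    So $U_{K_1}$ has a coordinate $t$ with $w = \beta t$ for some $\beta \in \Kb^\times$.
    From $z \in K_1[t]$ we get $b_i\beta^{p^s} \in K_1^{p^i}$ for all $i$, and we divide by the case $i = s$.
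\end{proof}

\begin{proposition}
\label{prop: adjoint orbit}
    Let $\phi = \sum_i a_i\tau^i \in K\{\tau\}$ have positive degree in $\tau$.
    If the orbit of $c$ under $\phi^\dagger$ is contained in $\Ks$, then it is finite.
\end{proposition}

\begin{proof}
    Replace $K$ by $K(c)$.
    The orbit is then both separable and purely inseparable over $K$, so it lies in $K$.
    Suppose first that $a_0 \in k$, and let $T_v$ be the maximum of $1$, $|c|_v$, and the $|a_i|_v$.
    The disc $|x|_v \leq T_v$ is preserved by $\phi^\dagger$, so the orbit is finite by (N).

    Now suppose that $a_0 \notin k$ and that the orbit is infinite.
    Then Lemma \ref{lemma: adjoint coefficients} applies to every nonzero $\psi \in \FF_p[\phi]$.
    Write $\phi^j = \sum_i a_{i,j}\tau^i$.
    For $j < J$, the polynomials $\phi^J$ and $\phi^J + \phi^j$ have the same leading coefficient $b$, so $a_{i,j} \in bK_1^{p^i}$.
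    Hence for each $i$, the $K_1^{p^i}$-span $V_i$ of $\{a_{i,j} : j \geq 0\}$ has dimension at most one.

    Since $a_0^{p^h} \neq a_0$ for $h \geq 1$, we can solve recursively for mutually inverse twisted power series $e = \sum e_h\tau^h$ and $l = \sum l_h\tau^h$ over $K$ with $e_0 = l_0 = 1$ and $l\phi = a_0 l$.
    Then $\phi^j = e a_0^j l$, so
    \[
        a_{i,j} = l_i a_0^j + \sum_{h=1}^i e_h\, l_{i-h}^{p^h}\, a_0^{jp^h}.
    \]
    Let $T$ be the shift $j \mapsto j + 1$ on sequences and put $P(T) := \prod_{h=1}^i (T^{p^i} - a_0^{p^{i+h}})$.
    This operator has coefficients in $K^{p^i}$ and kills the last sum, while $P(a_0) \neq 0$.
    Thus $P(a_0)\,l_i a_0^j \in V_i$ for all $j$.
    If $l_i \neq 0$, it follows that $a_0 \in K_1^{p^i}$.
    Comparing degrees in $l\phi = a_0 l$ shows that $l_i \neq 0$ for infinitely many $i$.
    Hence $a_0 \in k$, a contradiction.
\end{proof}

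\subsection{Separable covers}

We first work over $\Kb$.
A \textbf{model} of a cover of $X_{\Kb}$ over a subfield is a cover by a smooth curve over that subfield which becomes isomorphic to the given one over $\Kb$.

\begin{theorem}
\label{thm: geometric}
    Let $f$ be defined over $K$ and let $u$ be a stable separable cover of $X_{\Kb}$.
    Suppose that the $C_n$ have bounded genus and that each $u_n$ has a model over $\Ks$.
    Then $u_n \cong u_m$ over $\Kb$ for some $n < m$.
\end{theorem}

\begin{proof}
    We may replace $K$ by any finite extension, separable or not, and $f$ by an iterate.
    Put $\ell := \deg u$, $F := \Kb(X)$, and $L_n := \Kb(C_n)$.

    (1) \textbf{Purely inseparable maps.}
    Suppose $f$ is purely inseparable.
    After iterating, $f$ fixes three points.
    The resulting pointed curve is isomorphic to its twist by the $d$-power Frobenius, so it is constant, and it has finitely many automorphisms.
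    Hence $f$ is constant, and after iterating again and enlarging $K$ we may assume that $X$ is defined over $\FF_q \subseteq K$ and $f = \Fr$.
    Now $u$ is obtained from $u_n$ by raising coefficients to the power $q^n$.
    So $u$ has a model over $(\Ks)^{q^n}$ for every $n$.

    Choose an effective divisor $D$ on $X$ over $\FF_q$ such that $H := H^0(C, u^*D)$ contains a primitive element of $L_0/F$.
    The characteristic polynomial defines a morphism of affine spaces
    \[
        H \longrightarrow \textstyle\bigoplus_{i=1}^{\ell} H^0(X_{\Kb}, iD).
    \]
    The closure $V$ of its image depends only on the isomorphism class of $u$, and it is defined over any infinite field over which $u$ has a model.
    So the smallest field of definition of $V$ lies in $\bigcap_n (\Ks)^{q^n} = k$, and $V(k)$ is dense in $V$.
    The image of the primitive elements contains a dense open subset of $V$.
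    Hence some primitive element has its minimal polynomial defined over a finite field $\FF_{q^r}$, and $u_r \cong u$.

    (2) \textbf{Galois closures.}
    From now on $f$ has separable degree $d_s \geq 2$.
    Extend $f^* : F \to F$ to an embedding $\Phi$ of a separable closure $F^s$ into itself.
    Embed the $L_n$ in $F^s$ so that $L_{n+1} = F\Phi(L_n)$.
    The Galois closures $M_n$ of $L_n/F$ then satisfy $M_{n+1} = F\Phi(M_n)$.
    It suffices to show that the $L_n$ are finite in number.

    Put $N_j := M_0M_1\cdots M_j$, and fix $j$.
    By Lemma \ref{lemma: genus}(1), the genus of $M_n\cdots M_{n+j}$ is bounded independently of $n$.
    This field contains $\Phi^n(N_j) \cong N_j$, with separable degree at least $d_s^n/[N_j : F]$.
    Letting $n \to \infty$ in Lemma \ref{lemma: genus}(2) gives
    \[
        \gen(N_j) \leq 1 \quad \text{for all } j.
    \]
    We are done if the degrees $[N_j : F]$ are bounded, so assume they are not.

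    The group $\gal(N_j/F)$ has exponent dividing $\ell!$.
    Such a group acting faithfully on a curve of genus one has order at most $24(\ell!)^2$, so $N_j$ has genus zero for large $j$.
    A finite subgroup of $\PGL_2(\Kb)$ is either conjugate to a group of affine maps, or is dihedral, $A_4$, $S_4$, $A_5$, $\mathrm{PSL}_2(\FF_{p^e})$, or $\PGL_2(\FF_{p^e})$; see Faber \cite{Faber}.
    Outside the affine case its order is bounded in terms of its exponent.
    So for large $j$ we have $N_j = \Kb(z_j)$, where $\gal(N_j/F)$ acts on $z_j$ by affine maps.
    Its translation subgroup $V_j$ has index dividing $\ell!$, and $|V_j| \to \infty$.

    The fixed field of $V_j$ is the largest Galois subextension of $N_j/F$ of degree prime to $p$.
    So for large $j$ it is a field $F'$ independent of $j$, cyclic of some degree $m$ over $F$.
    Exactly one place of $F'$ ramifies in $N_j$, and it too is independent of $j$.
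    Choose $y$ with its pole at this place such that $F' = \Kb(y)$ and $F = \Kb(x)$, where $x := y^m$.
    After an affine change of $z_j$ we have $y = A_j(z_j)$, with $A_j$ a separable additive polynomial with kernel $V_j$.

    (3) \textbf{Reduction to an additive polynomial.}
    Since $\Phi(N_j) \subseteq N_{j+1}$, we can write $\Phi(z_j) = g(z_{j+1})$, where $g$ is a rational function of degree $d[N_{j+1} : N_j] \leq d\,\ell!$.
    Each $v \in V_{j+1}$ restricts to an element of $\gal(\Phi N_j/\Phi F)$ of order dividing $p$.
    Hence
    \[
        g(z + v) = g(z) + \rho(v) \quad \text{for some } \rho(v) \in V_j.
    \]
    Take $j$ so large that $|V_{j+1}| > d\,\ell!$.
    Then $g$ has no finite poles.
    The polynomial $g(z+v) - g(z) - g(v) + g(0)$ has more than $\deg g$ roots as a polynomial in $v$, so $g - g(0)$ is additive.
    Now $\Phi(y) = A_j(g(z_{j+1}))$ is fixed by $V_{j+1}$, so it is a function of $y = A_{j+1}(z_{j+1})$.
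    As $A_{j+1}$ is additive and surjective, we obtain
    \[
        \Phi(y) = \phi(y) + \text{constant},
    \]
    where $\phi$ is an additive polynomial of degree $[F' : \Phi F'] = d$.

    Each field $E_n := F'L_n$ lies in some $N_j$, so $E_n/F'$ is an elementary abelian $p$-extension.
    Each of its subextensions of degree $p$ is given by an additive polynomial of degree $p$, and hence has the form $\wp_p(z) = cy$.
    So $E_n$ is determined by the finite group
    \[
        W_n := \{c \in \Kb : cy \in \wp_p(E_n)\}.
    \]
    Since $E_{n+1} = F'\Phi(E_n)$, Artin--Schreier theory and \eqref{eqn: adjoint} give $W_{n+1} = \phi^\dagger(W_n)$.

    (4) \textbf{Using the models.}
    Enlarge $K$ so that $x \in K(X)$ and $\phi \in K\{\tau\}$.
    Since $L_n$ has genus zero, the model of $u_n$ gives $L_n = \Kb(t)$ and $x = R(t)$, with $R \in \Ks(t)$ of degree $\ell$.
    Fix $e$ with $p^e \geq \ell$ and replace $K$ by its finite extension $K^{1/p^e}$.
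    Then for every $n$, the zeros and poles of $R$ are rational over $\Ks$.

    The extension $E_n/L_n$ is cyclic of some degree $m'$ prime to $p$, and both fields have genus zero.
    It is unramified outside the zeros and poles of $R$.
    So after a M\"obius change of $t$ over $\Ks$, we have $E_n = \Kb(s)$ with $s^{m'} = t$.
    From $y^m = R(s^{m'})$ it follows that $y \in \Ks(s)$, and that the zeros and poles of $y$ are rational over $\Ks$.
    On the other hand, $y$ is an additive polynomial in some generator of $E_n$, because $E_n$ is the fixed field of a subgroup of some $V_j$.
    Moving the pole of $y$ to $s = \infty$ and one of its zeros to $s = 0$, we get $y = A(s)$ with $A \in \Ks\{\tau\}$.

    By \eqref{eqn: adjoint}, every $c \in W_n$ satisfies $A^\dagger(c) = 0$.
    Raising this equation to the power $\deg A$ gives a separable polynomial equation for $c$ over $\Ks$.
    Hence $W_n \subseteq \Ks$ for all $n$.
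    By Proposition \ref{prop: adjoint orbit}, each element of $W_0$ has a finite orbit under $\phi^\dagger$.
    So there are finitely many $W_n$, finitely many $E_n$, and finitely many $L_n$.
\end{proof}

There are infinitely many twists of a given cover in general.
We control them by using the fiber over a periodic point.

\begin{theorem}
\label{thm: periodic}
    Let $u$ be a stable separable cover of $X$ over $K$.
    If the $C_n$ are smooth, geometrically integral, and of bounded genus, then $u_n \cong u_m$ over $K$ for some $n < m$.
\end{theorem}

\begin{proof}
    By Theorem \ref{thm: geometric}, the sequence of $\Kb$-isomorphism classes of the $u_n$ is eventually periodic.
    Let $I$ be an infinite set of indices on which it is constant.
    Choose a periodic point $b$ of $f$ whose cycle avoids the branch locus of $u$.
    Let $K'/K$ be a finite normal extension over which the cycle and all points of $C$ above it are rational.

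    For every $n$, the cover $u_n$ is \'etale over $b$, and its fiber there is identified with $u\inv(f^n(b))$.
    So this fiber consists of $K'$-points.
    An isomorphism between two of the $u_n$ is determined by the image of one point of this fiber, and is therefore fixed by $\aut(\Kb/K')$.
    Isomorphisms of separable covers are defined over $\Ks$, so all of them are defined over the finite Galois extension $K'' := K' \cap \Ks$.
    Thus the $u_n$ with $n \in I$ are $K''/K$-forms of a single cover $u_{n_0}$.
    These forms are classified by the finite set $H^1(\gal(K''/K), \aut(u_{n_0,K''}))$.
\end{proof}

\subsection{Inseparable covers}

For inseparable covers we obtain periodicity from the orbit itself.

\begin{lemma}
\label{lemma: degree p}
    Let $u$ be a stable, purely inseparable cover of degree $p$.
    If $a$ is wandering and $S(u)$ is infinite, then $u_n \cong u_m$ over $K$ for some $n < m$.
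\end{lemma}

\begin{proof}
    Put $L := K(X)$ and $L_n := K(C_n) \subseteq L^{1/p}$.
    By Corollary \ref{cor: smooth}, $C_n$ is smooth.
    So $u_n$ is the relative Frobenius of $C_n$, and
    \[
        \O_X = K \otimes_{K^p} \O_{C_n}^p.
    \]
    Each derivation $D$ of $K$ therefore extends to a derivation $D_n := D \otimes 1$ of $\O_X$.
    These extensions have the following properties.
    \begin{enumerate}
        \item As $D$ varies, the common kernel of the $D_n$ on $L$ is $L_n^p$.
        \item If $P \in u_n(C_n(K))$ and $h \in \O_{X,P}$, then $(D_nh)(P) = D(h(P))$.
        \item We have $D_{n+1}f^* = f^*D_n$, because $L_{n+1}^p = L^p f^*(L_n^p)$.
    \end{enumerate}
    The last formula also gives $L = KL_1^p \subseteq KL^pf^*(L)$.
    So $f^*L \not\subseteq KL^p$, and $f$ is separable.

    Let $T$ be the $K$-vector space of vector fields $\xi$ on $X$ such that $(f^i)^*\xi$ is regular for all $i \geq 0$.
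    A ratio of two nonzero regular vector fields is a function of degree at most two.
    If $h$ is a ratio of nonzero elements of $T$, then $\deg(h \circ f^i) \leq 2$ for all $i$, so $h \in K$.
    Thus $\dim T \leq 1$.
    By (3), each difference $D_m - D_n$ belongs to $T$.

    Replace $a$ by a later point of its orbit, so that $f$ is \'etale along the orbit and no nonzero element of $T$ vanishes at $a$.
    For $n \in S(u)$, the point $a$ lifts to a $K$-point of the fiber product of $u$ and $f^n$.
    The fiber product is \'etale over $C$ at this point, hence regular there, so $a \in u_n(C_n(K))$.
    Take $n < m$ in $S(u)$.
    By (2), $D_m - D_n$ vanishes at $a$, so it is zero.
    This holds for every $D$, and (1) gives $L_n = L_m$.
\end{proof}

\begin{proposition}
\label{prop: inseparable}
    If $u$ is a purely inseparable cover and $a$ is wandering, then $S_f(u,a)$ is a finite union of arithmetic progressions.
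\end{proposition}

\begin{proof}
    We use induction on $\deg u$, for all $X$, $f$, and $a$ at once; degree one is trivial.
    By Lemma \ref{lemma: reduction} we may assume that $u$ is stable and $S(u)$ is infinite.
    Write $u = u'v$ with $\deg u' = p$.
    Then $u'$ is stable and $S(u')$ is infinite.
    By Lemma \ref{lemma: degree p}, after replacing $u$ by some $u_n$ we have $u' \cong u'_r$ for some $r \geq 1$.
    Apply Lemma \ref{lemma: lifting} to $u'$ with $\Sigma = v(C(K))$.
    Up to a finite set, $S(u)$ is a finite union of sets $b + rS_G(v,A)$, and $\deg v < \deg u$.
\end{proof}

\section{Return sets}

It remains to handle covers whose pullbacks have unbounded genus.
We reduce this case to intersecting a Frobenius orbit with an orbit of an endomorphism that is very close to being constant.

\subsection{Nearly constant endomorphisms}

For $g \in \Kb(x)$, let $\mathrm{Sym}(g)$ be the group of all $\theta \in \PGL_2(\Kb)$ such that $\theta g = g\theta'$ for some $\theta' \in \PGL_2(\Kb)$.

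\begin{lemma}
\label{lemma: symmetries}
    If $g$ has positive degree and $\mathrm{Sym}(g)$ is infinite, then $g = \mu g_0\mu'$, where $\mu, \mu'$ are M\"obius transformations and $g_0$ is a power map or an additive polynomial.
\end{lemma}

\begin{proof}
    The pairs $(\theta, \theta')$ form a closed subgroup of $\PGL_2 \times \PGL_2$ of positive dimension, and both projections have finite kernel.
    This subgroup contains a copy of $\GG_m$ or $\GG_a$.
    We conjugate both of its images to the diagonal torus or to the group of translations, respectively.
    In the first case $g(t^ix) = t^jg(x)$ with $i \neq 0$, so $g$ is a monomial.
    In the second case $g(x + \alpha(t)) = g(x) + \beta(t)$ with $\alpha$ surjective, so $g - g(0)$ is an additive polynomial.
\end{proof}

Let $Z$ be a constant curve.
An endomorphism $G$ of $Z_{\Kb}$ is \textbf{nearly constant} if it is constant, or if
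\begin{equation}
\label{eqn: nearly constant}
    G(z) = \phi(z - \gamma) + \gamma.
\end{equation}
In \eqref{eqn: nearly constant} the group law is that of a connected algebraic group $\GG$ over $k$ which is a dense open subset of $Z$.
The map $\phi$ is a constant group endomorphism, and $\gamma \in \GG(\Kb)$.

\begin{proposition}
\label{prop: nearly constant}
    Let $G = h\nu$ have separable degree at least two, where $h$ is a constant endomorphism of $Z$ and $\nu \in \aut(Z_{\Kb})$.
    Suppose that for $i = 1, 2$, both $G^i$ and $\nu G^i$ have the form $g\theta$ with $g$ constant and $\theta \in \aut(Z_{\Kb})$.
    Then $G$ is nearly constant.
\end{proposition}

\begin{proof}
    By Lemma \ref{lemma: genus}(2), $Z$ has genus at most one.
    If the genus is one, then $G$ is a translate of an isogeny $\phi$, and isogenies of $Z$ are constant.
    Since $\phi - 1$ is surjective, $G$ has a fixed point $\gamma$, which gives \eqref{eqn: nearly constant}.
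    So let $Z = \PP^1$.
    We may assume that $\nu$ is not constant.

    Fix $i \in \{1,2\}$ and write $G^i = g\theta$ and $\nu G^i = g'\theta'$ with $g, g'$ constant.
    Then $\nu g \in g'\PGL_2(\Kb)$, and applying $\sigma \in \Gamma$ shows that $\nu^\sigma g$ lies in the same set.
    Hence
    \begin{equation}
    \label{eqn: cocycle}
        \nu\inv\nu^\sigma \in \mathrm{Sym}(g) = \mathrm{Sym}(G^i).
    \end{equation}
    These elements are infinite in number, so Lemma \ref{lemma: symmetries} applies to both $G$ and $G^2$.

    Call a point a \textbf{branch value} of a map if it has fewer preimages than the separable degree of the map.
    Let $B$ be the set of branch values of $G$.
    These are the branch values of $h$, so they are constant.
    We have $|B| = 2$ if $G$ is equivalent to a power map in the sense of Lemma \ref{lemma: symmetries}, and $|B| = 1$ if it is equivalent to an additive polynomial.
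    Each $b \in B$ is a branch value of $G^2$, so it has a single preimage under $G^2$.
    Thus $G\inv(b)$ is a single point, which again lies in $B$.
    Hence $G\inv(B) = B$.

    If $|B| = 2$, then $G(z) = cz^{\pm D}$ in a constant coordinate, where $D = \deg G$.
    A fixed point $\gamma \in \GG_m$ gives \eqref{eqn: nearly constant}.

    If $|B| = 1$, take $B = \{\infty\}$.
    Then $G = \phi + c$, where $\phi \in \Kb\{\tau\}$ is not a monomial.
    The point $\nu(\infty) = h\inv(\infty)$ is constant.
    Changing $h$ and $\nu$ by a constant M\"obius transformation, which does not affect \eqref{eqn: cocycle}, we may assume $\nu(z) = \alpha z + \beta$.
    By \eqref{eqn: cocycle}, the ratio $\lambda := \alpha^\sigma/\alpha$ satisfies $\lambda\phi(z) = \phi(\lambda' z)$ for some $\lambda'$.
    As $\phi$ has two nonzero coefficients, this leaves finitely many possibilities for $\lambda$.
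    So $\alpha \in k$.
    Since $G\nu\inv = h$ is constant, so is $\phi$.
    A solution of $\phi(\gamma) + c = \gamma$ gives \eqref{eqn: nearly constant}.
\end{proof}

\subsection{Frobenius orbits}

We need two standard facts about the equation $x + y = 1$.
In a finitely generated subgroup of the multiplicative group of a number field, it has finitely many solutions \cite{Lang}.
In the units outside a finite set of places of a global function field, it has finitely many solutions in which $x$ is not a $p$th power, by Mason's height inequality \cite{Mason}.

\begin{proposition}
\label{prop: frobenius orbits}
    Let $G$ be a nearly constant endomorphism of $Z$ of separable degree at least two.
    Let $A \in Z(\Kb)$ be wandering and let $R \in Z(\Kb)$.
    If
    \[
        I := \{i \geq 0 : G^i(A) = \Fr^j(R) \text{ for some } j \geq 0\}
    \]
    is infinite, then it is the union of a finite set and finitely many $p$-progressions, and $G$ is an Artin--Schreier quotient.
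\end{proposition}

\begin{proof}
    Since $I$ is infinite, $R$ is not constant.
    Suppose $G$ is constant.
    For a point $P$, let $k(P)$ be the field generated over $k$ by its coordinates.
    For $i < i'$ in $I$, the extension $k(G^iA)/k(G^{i'}A)$ has separable degree greater than one.
    But both fields have the form $k(R)^{q^j}$, which is a contradiction.
    So $G$ has the form \eqref{eqn: nearly constant} with $\gamma$ not constant.

    (1) \textbf{A unit equation.}
    Splitting the Frobenius orbit, we may assume that $\GG$ and $\phi$ are defined over $\FF_q$.
    With $A' := A - \gamma$, our condition reads
    \begin{equation}
    \label{eqn: exact}
        \phi^iA' + \gamma - \Fr^jR = 0.
    \end{equation}
    The endomorphisms $\phi$ and $\Fr$ generate a commutative domain $\Lambda$.
    Let $\KK$ be its field of fractions.
    The $\Lambda$-torsion points of $\GG$ are constant, so $A'$, $\gamma$, and $R$ are nonzero in $V := \GG(\Kb) \otimes_\Lambda \KK$.
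    Subtracting two instances of \eqref{eqn: exact} shows that they span a line in $V$.
    Write $A' = -\alpha\gamma$ and $R = \beta\gamma$ in $V$, with $\alpha, \beta \in \KK^\times$.
    Then \eqref{eqn: exact} holds in $V$ if and only if
    \begin{equation}
    \label{eqn: unit}
        \alpha\phi^i + \beta\Fr^j = 1.
    \end{equation}
    Neither $\phi$ nor $\Fr$ is a root of unity.
    If $\GG$ is $\GG_m$ or an elliptic curve, then $\KK$ is a number field and \eqref{eqn: unit} has finitely many solutions.
    So $\GG = \GG_a$.
    Then $\Lambda \subseteq \FF_q\{\tau\}$ is a finite $\FF_p[\Fr]$-module, and $\KK$ is a global function field.

    With at most one exception, each solution of \eqref{eqn: unit} has the form
    \[
        \alpha\phi^i = x_0^{p^s}, \qquad \beta\Fr^j = y_0^{p^s},
    \]
    where $(x_0, y_0)$ belongs to a finite set of pairs with $x_0 + y_0 = 1$.
    Fix a pair that accounts for infinitely many solutions; at least one exists.
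    Comparing two values of $s$ gives an even $N > 0$ with
    \begin{equation}
    \label{eqn: roots}
        x_0^N = \phi^{N_1}, \qquad y_0^N = \Fr^{N_2}.
    \end{equation}
    So the conditions $x_0^{p^s} \in \alpha\phi^{\ZZ}$ and $y_0^{p^s} \in \beta\Fr^{\ZZ}$ depend only on $p^s \bmod N$, and are eventually periodic in $s$.
    When they hold we have
    \begin{equation}
    \label{eqn: exponents}
        i = (N_1p^s - N_3)/N, \qquad j = (N_2p^s - N_4)/N,
    \end{equation}
    where $\alpha^N = \phi^{N_3}$ and $\beta^N = \Fr^{N_4}$.
    Since infinitely many solutions have $i, j \geq 0$, both $N_1$ and $N_2$ are positive.

    (2) \textbf{Torsion.}
    The $\Lambda$-module $M$ generated by $A'$, $\gamma$, and $R$ is finitely generated over the principal ideal domain $\FF_p[\Fr]$.
    Choose a nonzero $g \in \FF_p[\Fr]$ that kills its torsion.
    Then $gM$ is torsion-free and $M/gM$ is finite.
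    For a solution of \eqref{eqn: unit}, the left side of \eqref{eqn: exact} is torsion, so it vanishes if and only if it vanishes in $M/gM$.
    The sequences $\phi^i$ and $\Fr^j$ act on $M/gM$ in an eventually periodic way.
    By \eqref{eqn: exponents}, the validity of \eqref{eqn: exact} is therefore eventually periodic in $s$.
    So $I$ has the stated form.

    (3) \textbf{The semiconjugacy.}
    Taking degrees in $\tau$ in \eqref{eqn: roots} gives $y_0^N = \tau^{eN}$, where $e \geq 1$ is the degree of $y_0$.
    Let $\FF_{p^m}$ contain $\FF_q$ and $\FF_{p^{eN}}$.
    We work in the division ring of fractions of $\FF_{p^m}\{\tau\}$, which is obtained by inverting the nonzero elements of the center $\FF_p[\tau^m]$.
    For $c \in \FF_{p^{eN}}$, put
    \[
        \delta := \sum_{i=0}^{N-1} y_0^{N-1-i}\, c\,\tau^{ei} = \sum_{i=0}^{N-1} y_0^{N-1-i}\,\tau^{ei}\, c^{p^{-ei}}.
    \]
    Then $y_0\delta - \delta\tau^e = y_0^Nc - c\tau^{eN} = 0$.
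    By linear independence of characters we can choose $c$ with $\delta \neq 0$.
    Clearing a central denominator, we may assume $\delta \in \FF_{p^m}\{\tau\}$.
    Now $x_0\delta = \delta(1 - \tau^e)$, and as $N$ is even, $\phi^{N_1}\delta = \delta\wp_{p^e}^N$.
    The map $\pi := \delta + \gamma$ satisfies $G^{N_1}\pi = \pi\wp_{p^e}^N$.
\end{proof}

\begin{theorem}
\label{thm: high genus}
    Suppose that $f$ is not purely inseparable and $a$ is wandering.
    Let $u : C \to X$ be a stable cover with $S(u)$ infinite and $\gen(C) \geq 2$.
    Then $S(u)$ is the union of a finite set and finitely many $p$-progressions, and $f$ is an Artin--Schreier quotient.
\end{theorem}

\begin{proof}
    By Corollary \ref{cor: smooth} and Theorem \ref{thm: samuel}, all the curves $C_n$ and all the maps $C_{n+1} \to C_n$ are constant over $\Kb$.
    So $\Gamma$ acts compatibly on the nested fields $L_n := \Kb(C_n)$, fixing the subfields $k(C_n)$.
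    Let $F_n \subseteq L_n$ be the function field of $X$, embedded by $u_n$.
    Then $F_n \subseteq F_{n+1}$ via $f$, and $L_{n+1} = L_nF_{n+1}$, with $L_n$ and $F_{n+1}$ linearly disjoint over $F_n$.
    Let $E_n \subseteq L_n$ be the compositum of the fields $\sigma F_n$ for $\sigma \in \Gamma$.

    (1) \textbf{A constant tower of bounded genus.}
    We claim that $E_n = \Kb(Z_n)$ for a constant quotient $Z_n$ of $C_n$.
    A constant point of $C_n$ restricts to a $\Gamma$-fixed place $P$ of $E_n$.
    The points of $C_n$ over $P$ form a finite $\Gamma$-stable set, so they are constant.
    Hence the Riemann--Roch spaces in $E_n$ of the multiples of $P$ are $\Gamma$-stable subspaces of vector spaces defined over $k$.
    They are therefore defined over $k$, and they generate $E_n$.
    This proves the claim.

    Let $w_n : Z_n \to X$ be the cover given by $F_n \subseteq E_n$.
    At most $\deg u$ conjugates of $F_n$ are needed to generate $E_n$, so the $Z_n$ have bounded genus by Lemma \ref{lemma: genus}(1).
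    If $u_n$ has inseparable degree $p^e$, then $L_n^{p^e}$ is $\Gamma$-stable and is a separable extension of $F_n$.
    So $w_n$ is separable.
    The identification of $C_n$ with a constant curve is defined over $\Ks$, and $\Ks(C_n) \cap E_n = \Ks(Z_n)$ by linear disjointness.
    So $w_n$ has a model over $\Ks$.

    We have $E_nF_{n+1} \subseteq E_{n+1}$, so $\deg w_n$ is non-decreasing, and it is at most $\deg u$.
    Hence for large $n$ the cover $w_{n+1}$ is the pullback of $w_n$ by $f$, and Theorem \ref{thm: geometric} applies.
    After replacing $u$ by some $u_n$, we may assume that $w := w_0$ is stable over $\Kb$ with pullbacks $w_n$, and that $w \cong w_r$ for some $r \geq 1$.

    (2) \textbf{The lifted endomorphism.}
    Put $Z := Z_0$, and let $h_i : Z_{(i+1)r} \to Z_{ir}$ be the natural constant maps.
    Let $\nu_1 : Z \to Z_r$ be an isomorphism of covers over $\Kb$, and put $G := h_0\nu_1$, so that $wG = f^rw$.
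    Pulling back repeatedly by $f^r$ gives isomorphisms $\nu_i : Z \to Z_{ir}$ with $\nu_iG = h_i\nu_{i+1}$.
    Hence
    \[
        G^i = h_0\cdots h_{i-1}\nu_i, \qquad \nu_1G^i = h_1\cdots h_i\nu_{i+1}.
    \]
    Curves over $k$ that are isomorphic over $\Kb$ are isomorphic over $k$, so we may identify each $Z_{ir}$ with $Z$ over $k$.
    The map $G$ has the same separable degree as $f^r$.
    By Proposition \ref{prop: nearly constant}, it is nearly constant.

    (3) \textbf{Conclusion.}
    By Theorem \ref{thm: samuel}, the image $\Sigma$ of $C(K)$ in $Z(\Kb)$ is a finite union of Frobenius orbits.
    We have $S(u) = \{n : f^n(a) \in w(\Sigma)\}$.
    Apply Lemma \ref{lemma: lifting} to $w$ over $\Kb$.
    Up to a finite set, $S(u)$ is a finite union of sets $b + rI$ with $I$ as in Proposition \ref{prop: frobenius orbits}, and at least one of them is infinite.
    So $S(u)$ has the stated form, and $G^m\pi = \pi\wp_q^N$ for some $m$, $N$, $q$, and $\pi$.
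    Then $f^{rm}(w\pi) = (w\pi)\wp_q^N$.
\end{proof}

\subsection{Classification of return sets}

We can now assemble the two cases.

\begin{theorem}
\label{thm: main}
    For every finite morphism $u : Y \to X$ and every $a \in X(K)$, the set $S_f(u,a)$ is a finite union of arithmetic progressions and $p$-progressions.
    If $f$ is not an Artin--Schreier quotient, then it is a finite union of arithmetic progressions.
\end{theorem}

\begin{proof}
    If $a$ is preperiodic, then $S(u)$ is eventually periodic.
    So let $a$ be wandering.
    Both classes of sets in the statement are closed under finite unions, finite modifications, and the maps $n \mapsto b + rn$.
    By Lemma \ref{lemma: reduction} we may assume that $u : C \to X$ is a stable cover with $S(u)$ infinite.
    The $C_n$ are smooth and geometrically integral by Corollary \ref{cor: smooth}.

    Suppose their genera are unbounded.
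    Then $f$ is not purely inseparable, since otherwise the maps $C_n \to C$ would be purely inseparable and would preserve the genus.
    We conclude by applying Theorem \ref{thm: high genus} to a cover $u_n$ with $\gen(C_n) \geq 2$.

    Suppose their genera are bounded.
    Write $u = u'v$ with $u'$ separable and $v$ purely inseparable.
    Then $u'$ is stable and $S(u')$ is infinite, so the pullbacks of $u'$ are smooth and geometrically integral, and they also have bounded genus.
    By Theorem \ref{thm: periodic}, after replacing $u$ by some $u_n$ we have $u' \cong u'_r$ over $K$ for some $r \geq 1$.
    Apply Lemma \ref{lemma: lifting} to $u'$ with $\Sigma = v(C(K))$.
    Up to a finite set, $S(u)$ is a finite union of sets $b + rS_G(v,A)$.
    Each of these is a finite union of arithmetic progressions by Proposition \ref{prop: inseparable}.
\end{proof}

The last result shows that every Artin--Schreier quotient is a true exception.

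\begin{proposition}
\label{prop: converse}
    If $f$ is an Artin--Schreier quotient, then over a finite extension of $K$ there are a cover $u$ and a point $a$ such that $S_f(u,a)$ is infinite of density zero.
\end{proposition}

\begin{proof}
    Write $f^m\pi = \pi\wp_q^N$, and choose $t \in K \setminus k$.
    Let $C$ be a smooth, geometrically integral curve of genus at least two over $\FF_q$, with a function $x \in \FF_q(C)$ of positive degree.
    Choose $Q \in C(\Kb)$ with $x(Q) = t$, and enlarge $K$ so that $\pi$, $C$, and $Q$ are defined over it.
    Choose $b$ with $0 \leq b < N$ such that $p^s \equiv b \pmod N$ for infinitely many $s$.
    Put
    \[
        u := \pi \circ (x - t), \qquad a := \pi(\wp_q^b(t)).
    \]
    The point $a$ is wandering because $t$ is transcendental over $\FF_p$.
    The $p^s$th iterate of $\wp_q$ sends $t$ to $t^{q^{p^s}} - t$.
    So whenever $p^s = b + Ni$ with $i \geq 0$, we have
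    \[
        f^{mi}(a) = \pi\big(t^{q^{p^s}} - t\big) = u\big(\Fr^{p^s}(Q)\big).
    \]
    Hence $S(u)$ is infinite.

    The map $f$ is separable.
    The stable covers provided by Lemma \ref{lemma: reduction} dominate $C$, so those with infinite return set are smooth of genus at least two.
    By Theorem \ref{thm: high genus}, $S(u)$ is the union of a finite set and finitely many $p$-progressions.
    It therefore has density zero.
\end{proof}

\end{document}
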